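\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gp}[3]{\langle #1\,|\,#2\rangle_{#3}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\ext}{\mathrm{Ext}}

\title[Quantitative rigidity of holomorphic disks]{A quantitative rigidity theorem for holomorphic disks in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15; Secondary 30F60, 32U05}
\keywords{Teichm\"uller space, Gromov product, two-constants theorem, period matrix}

\begin{document}

\begin{abstract}
Miyachi proved that two holomorphic disks in Teichm\"uller space agree if their Gromov product is nontangentially unbounded on a set of positive measure. We show that, for two distinct disks, the nontangential maximal function of the Gromov product lies in $L^p$ for every $p<1$. This fails for every $p>1$. We also show that if the Gromov product exceeds $t$ nontangentially on a set of measure $\theta$, then the centers of the disks are within $C_\theta e^{-c\theta t}$ of each other. The exponent is optimal up to the value of $c$.
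\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $S$ be a compact orientable surface with $\chi(S)<0$, other than a pair of pants. We write $\T$ for the Teichm\"uller space of analytically finite structures on its interior, $d_T$ for the Teichm\"uller distance, and
\[
\gp{x}{y}{o}=\tfrac12\bigl(d_T(o,x)+d_T(o,y)-d_T(x,y)\bigr)
\]
for the Gromov product. Fix $x_0\in\T$ and an aperture $a>1$. To holomorphic maps $f_1,f_2\colon\D\to\T$ we attach the \emph{nontangential maximal function}
\[
N(\zeta)=\sup\bigl\{\gp{f_1(z)}{f_2(z)}{x_0} : |z-\zeta|<a(1-|z|)\bigr\}\qquad(\zeta\in\partial\D).
\]
Let $m$ be the Lebesgue probability measure on $\partial\D$. Our main result bounds the distribution of $N$.

\begin{theorem}[Quantitative rigidity]\label{thm:main}
Let $\mathcal K\subset\T$ be compact. There are constants $\kappa=\kappa(S)$ and $C=C(S,x_0,a,\mathcal K)$ with the following property. Let $f_1,f_2\colon\D\to\T$ be holomorphic maps such that $f_1(0)$ and $f_2(0)$ are distinct points of $\mathcal K$. Then for all $t\ge2$,
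\begin{equation}\label{eq:main}
m\{N>t\}\le C\,\frac{L+(\log t)^{\kappa}}{t},\qquad\text{where }L=\log^+\frac1{d_T(f_1(0),f_2(0))}.
\end{equation}
\end{theorem}

\begin{corollary}[Stability]\label{cor:stab}
In the setting of Theorem \ref{thm:main}, the following hold with constants independent of $f_1,f_2$.
\begin{enumerate}
\item $\|N\|_{L^p}\le C_p(1+L)$ for $0<p<1$.
\item If $m\{N>t\}\ge\theta>0$, then $d_T(f_1(0),f_2(0))\le C_\theta\,e^{-c\theta t}$. Here $c>0$ does not depend on $\theta$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Uniqueness]\label{cor:uniq}
Two holomorphic maps $f_1,f_2\colon\D\to\T$ coincide if one of the following holds for some $p\in(0,1)$.
\begin{enumerate}
\item $\int N^p\,dm=\infty$ for some aperture $a$.
\item There are $c,C>0$ and a closed set $E\subset\partial\D$ such that
\[
\int\Bigl(\log^+\frac1{\operatorname{dist}(\cdot,E)}\Bigr)^p dm=\infty,\qquad
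\gp{f_1(r\zeta)}{f_2(r\zeta)}{x_0}\ge c\log\frac1{1-r}-C
\]
for all $\zeta\in E$ and $0\le r<1$.
\end{enumerate}
\end{corollary}

\subsection{}
Tanigawa \cite{Ta} proved that two holomorphic disks coincide if, over a set of positive measure, they go to infinity at bounded distance from each other. Miyachi \cite[Theorem 1.1]{Mi} weakened the hypothesis to the condition that $m\{N=\infty\}>0$ for some aperture. His proof identifies boundary values in the Bers boundary by the ending lamination theorem, and it gives no estimate. We know of no earlier quantitative form of either result.

Corollary \ref{cor:uniq}(1) contains Miyachi's theorem, and it does not require $N$ to be infinite on a set of positive measure. The set $E$ in (2) may be countable, for example the closure of $\{\exp(i/\log\log n)\}_{n\ge3}$. Corollary \ref{cor:stab}(2) is a form of Nevanlinna's two-constants theorem.

\subsection{}
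When $\dim_{\mathbb C}\T=1$, we may take $(\T,x_0)=(\D,0)$, and then $|x-y|\le2\exp(-2\gp xy0)$. So $\frac12\log(2/|f_1-f_2|)$ is a superharmonic majorant of the Gromov product, and \eqref{eq:main} follows from a maximal inequality.

In higher dimension, distinct boundary points can have infinite Gromov product, and a disk can stay in the thin part, where the metric resembles a product. We follow both disks along one Brownian path in $\D$ and use three estimates.

First, the disks move apart in expected time $O(L)$, up to a logarithmic error. The role of $f_1-f_2$ is played by minors of the difference of the period matrices of a finite cover. This needs a Torelli type theorem: the difference has almost full rank on suitable covers (Proposition \ref{prop:torelli}). Second, every curve becomes long at a definite rate, even in the thin part (Proposition \ref{prop:length}). Third, progress in the curve complex of a subsurface is rarely undone, because lengths in quasifuchsian manifolds are positive pluriharmonic functions. A combinatorial argument turns these estimates into a bound on the Gromov product. We recall known results in \S\ref{sec:notation} and give the proof in \S\ref{sec:proof}.

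\subsection{}
In \S\ref{sec:sharp} we show that, for every $S$, the term $L/t$ in \eqref{eq:main} and the exponent $c\theta t$ have the right order, and that both corollaries fail for $p>1$. We do not decide the endpoint $p=1$ in higher dimension, nor whether $(\log t)^\kappa$ can be replaced by a constant.

\section{Notation}\label{sec:notation}
\subsection{Teichm\"uller space}
If $S$ has boundary, choose a closed finite cover of genus at least $2$ which is ramified at every point over the punctures. It induces a holomorphic isometric embedding of Teichm\"uller spaces. Hence, in \S\ref{sec:notation} and \S\ref{sec:proof}, \emph{we assume that $S$ is closed of genus $g\ge2$}, and we put $\kappa=3g-2$. The letters $c,C$ denote positive constants depending at most on $S,x_0,a,\mathcal K$.

A \emph{curve} is an isotopy class of essential simple closed curves, and $\ell_\beta(x)$ is the hyperbolic length of $\beta$. The function $\log\ell_\beta$ is $2$-Lipschitz for $d_T$. For a smooth function $u$ on $\T$, put $\Lv u(v)=\Delta(u\circ f)(0)$, where $f$ is holomorphic and $f'(0)=v$.

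Fix a Weil--Petersson potential $\varphi$, so that $\Lv\varphi=\|\cdot\|_{WP}^2$. Let $\Lambda=1+\sum_\beta\chi(1/\ell_\beta)$, where $\chi\ge0$ is smooth, $\chi=0$ on $[0,1]$, and $\chi(s)=s$ for $s\ge2$. Thus $\Lambda$ is comparable to the reciprocal of the systole. McMullen \cite{Mc} proved that $|\Lv(1/\ell_\beta)|\le C\|\cdot\|_T^2$. He also proved that $\Lv(\varphi-\psi)$ is comparable to $\|\cdot\|_T^2$, where $\psi$ is a small positive multiple of a smoothing of $\sum_\beta\log^+(\epsilon/\ell_\beta)$. Hence
\begin{equation}\label{eq:mc}
|\Lv\Lambda|\le C\|\cdot\|_T^2,\qquad \Lv(\varphi-\psi)\ge c\|\cdot\|_T^2,\qquad 0\le\psi\le C\Lambda .
\end{equation}

Let $\mu_x$ be the marking formed by a shortest pants decomposition $P_x$ of $x$ and shortest transversals. Suppose $t\ge2$ and $\Lambda(x),\Lambda(y)\le t$. Then $\mu_x$ fills $S$ and has length at most $C\log t$, and $i(\alpha,\beta)\le Ct^2\ell_\alpha(x)\ell_\beta(x)$. So $\ell_\beta(x)$, $\ext_x(\beta)^{1/2}$ and $i(\beta,\mu_x)$ agree up to factors $t^{\pm C}$, where $\ext$ is extremal length. Kerckhoff's formula $e^{2d_T(x,y)}=\sup\ext_y/\ext_x$ and Minsky's inequality $i(F,G)^2\le\ext_x(F)\ext_x(G)$ now give
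\begin{equation}\label{eq:compare}
|\log\ell_\beta(x)-\log i(\beta,\mu_x)|+|d_T(x,y)-\log i(\mu_x,\mu_y)|\le C\log t.
\end{equation}

\subsection{Curve complexes}\label{ss:cc}
A \emph{domain} is a connected essential subsurface, possibly $S$, which is not an annulus or a pair of pants. A \emph{subsurface} is a domain or an essential annulus. A multicurve or marking \emph{cuts} $U$ if its projection to the curve complex $\mathcal C(U)$ is nonempty, and otherwise it \emph{misses} $U$. Choosing one vertex of each projection, we obtain distances $d_U$ and Gromov products $\gp\cdot\cdot\cdot^U$. In these we write $x$ for $\mu_x$.

There is an integer $M=M(S)$ with the following properties \cite{MM1,MM2,Be}.
\begin{enumerate}
\item[(C1)] $\mathcal C(U)$ is $M$-hyperbolic. The projection of a multicurve or a marking has diameter at most $M$. We have $d_U\le M+M\log^+i(\cdot,\cdot)$ for domains, and $d_U\le M+M\,i(\cdot,\cdot)$ for annuli.
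\item[(C2)] If all vertices of a geodesic in $\mathcal C(W)$ cut $U\subsetneq W$, then its projection to $\mathcal C(U)$ has diameter at most $M$.
\item[(C3)] Suppose $\partial U$ cuts $V$ and $\partial V$ cuts $U$. If $d_U(\mu,\partial V)>M$, then $\mu$ cuts $V$ and $d_V(\mu,\partial U)\le M$.
\item[(C4)] If $d_W(\mu,\mu')\ge M$ and $\partial W,\mu,\mu'$ cut $U$, then in $\mathcal C(U)$ the projection of $\partial W$ is within $M$ of every geodesic from $\mu$ to $\mu'$.
\end{enumerate}
Here (C4) follows from (C2) and (C3) after enlarging $M$.

For curves or markings $\mu,\mu'$, let $\Sigma_k(\mu,\mu')$ be the sum of $d_U(\mu,\mu')$ over domains and of $\log d_U(\mu,\mu')$ over annuli. Only those $U$ which are cut by both and satisfy $d_U(\mu,\mu')\ge k$ are counted. For each large $k$, the Choi--Rafi formula (\cite{CR}; for curves see \cite[Theorem 2.10]{Wa}) states that
\begin{equation}\label{eq:CR}
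\log^+i(\mu,\mu')\asymp\Sigma_k(\mu,\mu')
\end{equation}
up to additive and multiplicative constants.

A family of domains \emph{fills} if every curve cuts one of its members. Suppose a nonempty finite family does not fill, and realize its members with geodesic boundaries. An essential boundary component of their union gives a curve $\beta$ which misses all of them and is homotopic into the union of their boundaries. We call $\beta$ a \emph{frontier curve}. Its length is at most twice the total length of these boundaries, and a domain cut by $\beta$ is cut by one of them.

Chains of essential subsurfaces have bounded length. So there is $\nu=\nu(S)$ such that a sequence of domains, each cut by a curve missing all the previous ones, has at most $\nu$ terms.

\subsection{Quasifuchsian manifolds}
Let $Q(x,y)$ be the quasifuchsian manifold with conformal boundary $x\sqcup\bar y$. The length $\ell_\beta(Q(x,y))$ is the real part of the complex length. It is therefore a positive pluriharmonic function of $x$, and it is at most $2\ell_\beta(x)$ by \cite{Bers}.

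By Brock, Bromberg, Canary and Minsky \cite[Theorem 1.2]{BBCM}, for every $l$ there is $D=D(S,l)$ with the following property. If $\ell_\beta(Q(x,y))\le l$ and $\beta$ cuts a domain $W$, then $\beta$ projects within $D$ of a geodesic from $x$ to $y$ in $\mathcal C(W)$. It follows that, for all $x,y,z\in\T$ and all domains $W$,
\begin{equation}\label{eq:align}
\gp xyz^W\le C\log\bigl(2+\ell_{P_z}(Q(x,y))\bigr).
\end{equation}
Indeed, let $P$ be a shortest pants decomposition of a pleated surface realizing $P_z$. It has bounded length in $Q(x,y)$ and it cuts $W$. The collar lemma gives $i(P,P_z)\le C\ell_{P_z}(Q(x,y))$, and we apply (C1).

\subsection{Brownian motion}
Replacing $f_i(z)$ by $f_i(rz)$ and letting $r\uparrow1$, we may assume in Theorem \ref{thm:main} that $f_1,f_2$ are holomorphic near $\overline\D$. Let $B(s)$ be Brownian motion started at $0$ and stopped at its exit time $\tau_\D$ from $\D$. Put
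\[
X_i(s)=f_i(B(s)),\qquad A_i(s)=\frac12\int_0^{s\wedge\tau_\D}\|f_i'(B(s'))\|_T^2\,ds'.
\]
By Dynkin's formula, if $\Lv u\ge c\|\cdot\|_T^2$, then $u(X_i)-cA_i$ is a submartingale. The analogous statement holds for upper bounds.

As in Burkholder, Gundy and Silverstein \cite{BGS}, we have
\begin{equation}\label{eq:BGS}
m\{N>t+1\}\le C\,\PP\bigl\{\sup\nolimits_s\gp{X_1(s)}{X_2(s)}{x_0}>t\bigr\}.
\end{equation}
To see this, suppose $N(\zeta)>t+1$. By the Schwarz lemma, the Gromov product exceeds $t$ on a hyperbolic disk of fixed radius about some point $z$ of the Stolz region. This disk is hit with probability at least $c(1-|z|)$, and the Poisson kernel at $\zeta$ is at least $c/(1-|z|)$ on it. So the motion conditioned to exit at $\zeta$ hits it with probability at least $c$. Now integrate over $\zeta$.

Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $X_i$ is at distance $1$ from $X_i(\sigma_k)$. Put
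\[
n_i(s)=\#\{k:\sigma_k\le s\},\qquad H_i(s)=\max\bigl\{n_i(s),\ \sup\nolimits_{s'\le s}\Lambda(X_i(s'))\bigr\}.
\]
Note that $d_T(X_i(0),X_i(s))\le n_i(s)$.

\begin{lemma}\label{lem:clock}
For every stopping time $\tau$ and every $t>0$, each of $\E n_i(\tau)$, $\E\Lambda(X_i(\tau))$ and $t\,\PP\{H_i(\tau)>t\}$ is at most $C(1+\E A_i(\tau))$.
\end{lemma}
\begin{proof}
The image of the Bers embedding centered at $z$ lies between the balls of radii $1/2$ and $3/2$. Let $u_z$ be the squared norm of this embedding, for a Hermitian norm uniformly comparable to the Bers norm. Since $d_T$ is the Kobayashi distance, $\Lv u_z\le C\|\cdot\|_T^2$, and $u_z\ge c$ at distance $1$ from $z$. Taking $z=X_i(\sigma_k)$ gives
\[
\PP\{\sigma_{k+1}\le\tau\}\le C\,\E[A_i(\sigma_{k+1}\wedge\tau)-A_i(\sigma_k\wedge\tau)].
\]
Summing over $k$ proves the first bound. The second follows from \eqref{eq:mc}. For the third, use Markov's inequality, after stopping when $\Lambda(X_i)$ reaches $t$.
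\end{proof}

\section{Proof of the theorem}\label{sec:proof}
\subsection{Period matrices of finite covers}
The group $\Gamma=\pi_1(S)$ is isomorphic to a cocompact arithmetic Fuchsian group. Its congruence subgroups give a tower of finite normal covers $S_n\to S$ with $\bigcap\pi_1(S_n)=\{1\}$ and a uniform spectral gap (Selberg, Jacquet--Langlands; see \cite{Lu}). The gap persists for the lifts of any fixed metric on $S$. Let $h_n$ be the genus of $S_n$. Fix a symplectic basis of $H_1(S_n)$, and let $\Pi_n(x)$ be the period matrix of the lift of $x\in\T$. It is holomorphic in $x$.

\begin{proposition}\label{prop:torelli}
If $x\ne y$, then $\operatorname{rank}(\Pi_n(x)-\Pi_n(y))/h_n\to1$.
\end{proposition}

Step 1 below is a limiting argument in the manner of Kazhdan \cite{Ka}. It leads to the Dirichlet space, on which the period map of Nag and Sullivan \cite{NS} is built.

\begin{proof}
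Suppose that the corank is at least $\delta h_n$ along a subsequence, for some $\delta>0$. We show that $x=y$. Represent $x,y$ by smooth hyperbolic metrics on $S$. Let $\tilde X,\tilde Y$ be the universal cover $\tilde S$ with the two complex structures.

\emph{Step 1.} The corank is the dimension of the space of $x$-holomorphic $1$-forms on $S_n$ which are cohomologous to $y$-holomorphic ones. The Bergman density of this space is invariant under the deck group and has integral at least $\delta h_n$. Hence the space contains a form $\omega_n$ of norm $1$ such that $|\omega_n|^2\ge c\delta$ at some point of the image of a fixed compact fundamental domain.

Write $\omega_n-\eta_n=du_n$, where $\eta_n$ is $y$-holomorphic and $u_n$ has mean zero. The norms $\|\eta_n\|_{L^2}$ are bounded because harmonic forms minimize the norm. The norms $\|u_n\|_{L^2}$ are bounded by the spectral gap. Lift to $\tilde S$, pass to a limit and take primitives. We obtain holomorphic functions $\phi_1$ on $\tilde X$ and $\phi_2$ on $\tilde Y$ such that $\phi_1$ is nonconstant and
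\[
d\phi_1,\quad d\phi_2,\quad \phi_1-\phi_2\ \in L^2(\tilde S).
\]

\emph{Step 2.} For a finite set $I\subset\Gamma$ containing $1$, put $\Phi_j=(\phi_j\circ\gamma)_{\gamma\in I}$. Then $T=(\Phi_1)_*[\tilde X]-(\Phi_2)_*[\tilde Y]$ is a locally rectifiable current in $\mathbb C^I$ of bidimension $(1,1)$ and finite mass.

This current is closed. Indeed, for a compactly supported $1$-form $\vartheta$, the linear homotopy gives $\Phi_1^*d\vartheta-\Phi_2^*d\vartheta=d\alpha$ with
\[
|\alpha|\le C_\vartheta|\Phi_1-\Phi_2|\,(|d\Phi_1|+|d\Phi_2|).
\]
Both $\alpha$ and $d\alpha$ are integrable on the complete surface $\tilde S$, so $\int d\alpha=0$.

By Alexander's theorem \cite{Al}, a closed locally rectifiable current of bidimension $(1,1)$ is a holomorphic chain. A nonzero holomorphic $1$-chain in $\mathbb C^I$ has infinite mass. Hence $T=0$. Both terms of $T$ are positive, so the images of $\Phi_1$ and $\Phi_2$ agree up to a set of area zero. In particular $\phi_2$ is nonconstant.

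Since $d\phi_2\in L^2$, almost every fiber of $\phi_2$ is finite. Letting $I$ exhaust $\Gamma$, we see that the $\Gamma$-invariant analytic set
\[
Z=\{(p,q)\in\tilde X\times\tilde Y:\ \phi_1(\gamma p)=\phi_2(\gamma q)\text{ for all }\gamma\in\Gamma\}
\]
has a finite nonempty fiber over almost every $p\in\tilde X$.

\emph{Step 3.} Let $\hat Z$ be the normalization of the one-dimensional part of $Z$, with projections $e_1$ to $\tilde X$ and $e_2$ to $\tilde Y$. These are nonconstant on each component, and the map $(e_1,e_2)$ is proper. The conformal metrics $\varrho_j=\sum_{\gamma\in\Gamma}|d(\phi_j\circ\gamma)|^2$ are continuous, $\Gamma$-invariant, and vanish only on discrete sets. So they define proper length metrics on $\tilde S$. Moreover $e_1^*\varrho_1=e_2^*\varrho_2$.

Consequently, a partial $e_1$-lift of a smooth compact path stays in a compact subset of $\hat Z$. Thus smooth paths avoiding the countably many critical values of $e_1$ can be lifted, and all regular fibers of $e_1$ have the same finite positive cardinality. The regular values in a compact fundamental domain can be joined to a fixed one by such paths of bounded length. Hence the $e_2$-images of their fibers lie in one compact set. By equivariance and density, $e_1$ and $e_2$ are at bounded distance as maps to $\tilde S$. In particular $e_1$ is a finite branched covering.

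Identify each of $\tilde X,\tilde Y$ with $\D$. The identity of $\tilde S$ becomes a quasiconformal map $F\colon\D\to\D$. The average of $e_2$ over the fibers of $e_1$ is a holomorphic self-map of $\D$. It extends continuously to $\partial\D$, where it equals the homeomorphism $F|_{\partial\D}$. It is therefore a M\"obius transformation, and so $x=y$.
\end{proof}

\subsection{Separation of two disks}
\begin{proposition}\label{prop:gap}
For every stopping time $\tau$,
\[
\E[A_1(\tau)+A_2(\tau)]\le C\bigl(1+L+\E\,d_T(X_1(\tau),X_2(\tau))\bigr).
\]
\end{proposition}
\begin{proof}
Let $\delta\in(0,1)$ be chosen below. Fix $n$, and put $h=h_n$, $k=\lceil(1-\delta)h\rceil$ and $V_x=\operatorname{Im}\Pi_n(x)$. Let $F(x,y)$ be a $k\times k$ minor of $\Pi_n(x)-\Pi_n(y)$. Only constants written $C_n$ will depend on $n$.

The Hodge norms at $x$ and $y$ differ by a factor of at most $e^{d_T(x,y)}$. Up to sign, $\Pi_n(x)-\Pi_n(y)$ is the matrix of cup products between the two normalized bases of holomorphic forms. Also $V_x^{-1}$ is the Gram matrix, in the Hodge norm, of a fixed set of real classes. Therefore
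\[
\|V_x^{-1/2}(\Pi_n(x)-\Pi_n(y))V_y^{-1/2}\|\le2e^{d_T(x,y)},\qquad\|V_x^{-1}\|\le C_ne^{2d_T(x_0,x)}.
\]
Since $\|\wedge^kV_x\|\le\det V_x\cdot\|V_x^{-1}\|^{h-k}$, we obtain
\begin{equation}\label{eq:minor}
\log|F(x,y)|\le h\,d_T(x,y)+\sum_{z=x,y}\Bigl(\frac12\log\det V_z+\delta h\,d_T(x_0,z)\Bigr)+C_n.
\end{equation}

Let $\mathcal Z$ be the Selberg zeta function of the cover. By Zograf and Takhtajan \cite{ZT}, a universal positive multiple of $\log\mathcal Z'(1)-\log\det V$ is a Weil--Petersson potential on $\mathcal T(S_n)$. By Wolpert's asymptotic formula \cite{W3}, $\mathcal Z'(1)$ is bounded above there. Passing to the cover multiplies the Weil--Petersson form by the degree, which is at least $h/g$. Hence \eqref{eq:mc} gives
\[
\E\log\det V_{X_i(\tau)}\le C_n-ch\,\E A_i(\tau).
\]
By Lemma \ref{lem:clock}, $\E\,d_T(x_0,X_i(\tau))\le C+C\,\E A_i(\tau)$. Fix $\delta\le c/4C$, with these two constants. Since $\log|F(f_1,f_2)|$ is subharmonic, \eqref{eq:minor} yields
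\begin{equation}\label{eq:gap}
\frac{ch}4\,\E[A_1(\tau)+A_2(\tau)]\le h\,\E\,d_T(X_1(\tau),X_2(\tau))-\log|F(f_1(0),f_2(0))|+C_n.
\end{equation}

By Proposition \ref{prop:torelli}, the common zero set of these minors, over all $n$, is the diagonal. By the local Noether property of analytic sets, finitely many of them already define the diagonal near $\mathcal K\times\mathcal K$. By the Nullstellensatz, the largest of their absolute values is at least $c\,d_T(x,y)^C$ on $\mathcal K\times\mathcal K$. Apply \eqref{eq:gap} to the one which is largest at $(f_1(0),f_2(0))$.
\end{proof}

\subsection{Growth of lengths}
We next modify $\log\ell_\beta$ so that it becomes uniformly strictly plurisubharmonic. The use of pluricanonical sections twisted by a negative bundle from the base is borrowed from Viehweg and Zuo \cite{VZ}. For related variations of geodesic length, see \cite{AS}.

\begin{proposition}\label{prop:length}
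For every curve $\beta$ there is a smooth function $u_\beta$ on $\T$ such that, with constants independent of $\beta$,
\[
\Lv u_\beta\ge c\|\cdot\|_T^2,\qquad\log\ell_\beta-C\Lambda\le u_\beta\le\log\ell_\beta+C.
\]
\end{proposition}
\begin{proof}
Let $\pi\colon\overline{\mathcal M}_{g,1}\to\overline{\mathcal M}_g$ be the universal stable curve and $\omega$ its relative dualizing sheaf. We take powers so that line bundles descend to the coarse spaces. By Wolpert \cite{W1}, there is a line bundle $\mathcal W$ on $\overline{\mathcal M}_g$ with a continuous metric whose curvature on $\mathcal M_g$ is a positive multiple of the Weil--Petersson form.

By Keel \cite[Theorem 0.4]{Ke}, $\omega$ is nef and its exceptional locus lies in the boundary. The exceptional locus of a nef bundle is its augmented base locus \cite{Bi}. Hence, for some $n,k\ge1$, the bundle $\omega^n\otimes\pi^*\mathcal W^{-k}$ has finitely many sections $s_j$ whose common zero set is exactly the boundary. Using the hyperbolic metric on $\omega$, put
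\[
G=\frac1{2n}\log\sum_j\|s_j\|^2.
\]
The hyperbolic norm on $\omega$ lies between $c$ and $C\Lambda$ times a continuous norm, and plumbing parameters $t_\alpha$ satisfy $\log(1/|t_\alpha|)\asymp1/\ell_\alpha$ \cite{W4}. In a continuous norm, $\sum\|s_j\|^2$ lies locally between constant multiples of two positive powers of $\prod|t_\alpha|$, by the Nullstellensatz. Thus $-C\Lambda\le G\le C$.

On the universal curve over $\T$, write the hyperbolic metric of the fibers locally as $e^{v_0}|d\zeta|$. The function $v_0$ is plurisubharmonic \cite{W2}. By construction, so is $v_0+G-2b\varphi$ for some constant $b>0$. Hence their average $v=v_0+G/2-b\varphi$ is plurisubharmonic, and $e^v|d\zeta|$ has negative curvature on each fiber. Let $l_\beta(x)$ be the length of the closed geodesic in the class $\beta$ for this metric. We claim that $\log l_\beta$ is plurisubharmonic.

Restrict to a holomorphic disk with coordinate $z$. By negative curvature, the geodesics form a smooth family $\gamma_z(s)$. At $z=0$, the vertical vector $\partial_{\bar z}\gamma$ equals $\xi(s)\gamma_0'(s)$ for a complex valued function $\xi$. Replacing $s$ by $s-2\operatorname{Re}(\bar z\xi(s))$, we may assume that $\partial_{\bar z}\gamma=0$ at $z=0$. Then $\partial_z\partial_{\bar z}\gamma$ is a well-defined vertical field along $\gamma_0$.

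Apply $\partial_z\partial_{\bar z}$ at $z=0$ to $l_\beta=\int e^{v(z,\gamma_z)}|\gamma_z'|\,ds$. We get two terms. One is the integral of the Levi form of the plurisubharmonic function $(z,\zeta,w)\mapsto e^{v(z,\zeta)}|w|$, and it is nonnegative. The other is the first variation of length along $\partial_z\partial_{\bar z}\gamma$, and it vanishes. So $l_\beta$ is subharmonic. The same holds after adding any harmonic function of $z$ to $v$, which proves the claim.

Put $u_\beta=\log l_\beta+b(\varphi-\psi)$. The assertions follow from \eqref{eq:mc} and the bounds on $G$.
\end{proof}

\subsection{Subsurface projections and the Gromov product}
We call $x,y$ \emph{$t$-connected} if they are joined by a chain of at most $5t$ steps of length at most $1$, all of whose points satisfy $\Lambda\le t$.

\begin{lemma}\label{lem:find}
For every $b>0$ there is $C_1=C_1(S,b)\ge1$ such that the following hold when $t\ge3$, $R=C_1(\log t)^\kappa$, and $x,y$ are $t$-connected.
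\begin{enumerate}
\item If $\log\ell_\beta(y)\ge C_1\log^+\ell_\beta(x)+R$, then $d_W(x,y)\ge b\log t$ for some domain $W$ cut by $\beta$.
\item If $d_T(x,y)\ge R$, then $d_W(x,y)\ge b\log t$ for some domain $W$.
\item If $W\ne S$ and $d_W(x,y)\ge M$, then $\log\ell_{\partial W}(y)\le C_1(d_T(x,y)+\log t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants here may depend on $b$. Applying \eqref{eq:compare} and (C1) to each step of the chain gives $d_U(x,y)\le t^C$ for all annuli $U$. Fix a large $k$.

(1) Suppose $d_W(x,y)<b\log t$ for all domains $W$ cut by $\beta$. For such $W$, take a geodesic from $x$ to $y$ in $\mathcal C(W)$. By (C2), each $U\subsetneq W$ with $d_U(x,y)\ge k$ is the annulus about a vertex or lies in a complementary component of a vertex. If $\beta$ cuts $U$, then it cuts that component. By induction on the complexity, at most $C(\log t)^{3g-3}$ subsurfaces $U$ cut by $\beta$ have $d_U(x,y)\ge k$. Each contributes at most $C\log t$ to $\Sigma_k(x,y)$. The triangle inequality gives
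\[
\Sigma_{2k}(\beta,y)\le2\Sigma_k(\beta,x)+C(\log t)^\kappa.
\]
By \eqref{eq:compare} and \eqref{eq:CR}, this contradicts the hypothesis if $C_1$ is large.

(2) If there is no such $W$, the same count gives $\Sigma_k(x,y)\le C(\log t)^\kappa$, and we conclude in the same way.

(3) By (C4), $d_U(\partial W,y)\le d_U(x,y)+M$ whenever $\partial W$ cuts $U$. Apply \eqref{eq:compare} and \eqref{eq:CR} to each component of $\partial W$.
\end{proof}

The next proof adapts Bowditch's construction of centers \cite{Bo}.

\begin{lemma}\label{lem:center}
There is an integer $K_0=K_0(S)$ such that $\gp xzo^S>\gp xyo^S+K_0$ implies $\gp xyo\le d_T(o,z)$.
\end{lemma}
\begin{proof}
We use two facts from \cite{MM1}. Teichm\"uller geodesics project to uniform unparametrized quasigeodesics in $\mathcal C(S)$. Also, each unit area quadratic differential has an essential annulus of width at least $c$. If $\alpha$ is its core and $F,F'$ are the horizontal and vertical foliations, it follows that
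\begin{equation}\label{eq:wide}
c\,i(\alpha,G)\le i(F,G)+i(F',G)\quad\text{for all measured foliations }G.
\end{equation}

Define $r_o,r_x,r_y\ge0$ by $r_u+r_v=d_T(u,v)$ for each side $[u,v]$ of the triangle $oxy$. Call the point of $[u,v]$ at distance $r_u$ from $u$ its internal point. The unit area differential defining the side at this point has foliations $F_u,F_v$ with $\ext_u(F_u)=e^{-2r_u}$ and $\ext_v(F_v)=e^{-2r_v}$. If $G_w$ is one of the corresponding foliations of another side, then Minsky's inequality and Kerckhoff's formula give
\[
i(F_u,G_w)\le e^{d_T(u,w)-r_u-r_w}\le1.
\]
Applying \eqref{eq:wide} twice, the three cores have bounded intersection with each other. By \eqref{eq:wide}, each also has bounded intersection with the short pants decomposition at its internal point. So the three internal points are uniformly close in $\mathcal C(S)$.

Each of them lies near the corresponding side of a geodesic triangle in $\mathcal C(S)$. Hence the point $p\in[o,x]$ with $d_T(o,p)=\gp xyo$ satisfies $d_S(o,p)=\gp xyo^S+O(1)$. The same holds with $z$ in place of $y$, and $d_S(o,\cdot)$ is increasing along $[o,x]$ up to a bounded error. For large $K_0$, the hypothesis thus forces $\gp xyo\le\gp xzo\le d_T(o,z)$.
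\end{proof}

The argument for the following lemma is related to the nesting lemma of \cite{MM1} and to the use of filling blocks in \cite{CLM}.

\begin{lemma}\label{lem:comb}
There are $\rho_0\ge M$ and a multiple $J$ of $\nu$, depending only on $S$, with the following property. Let $\rho\ge\rho_0$. Suppose that points $q$ and $o=p_{-1},p_0,\dots,p_J,p_{J+1}=p$ of $\T$ and domains $W_0,\dots,W_J$ satisfy:
\begin{enumerate}
\item[(a)] for all domains $W$, $\gp q{p_0}o^W\le\rho$ and $\gp{p_i}{p_k}{p_j}^W\le\rho$ whenever $i<j<k$;
\item[(b)] $d_{W_j}(p_{j-1},p_j)\ge10\rho$ for $0\le j\le J$;
\item[(c)] each block $\{W_{k\nu+1},\dots,W_{(k+1)\nu}\}$, $0\le k<J/\nu$, fills.
\end{enumerate}
Then $\gp pqo\le\max_{j\le J}d_T(o,p_j)$.
\end{lemma}
\begin{proof}
Put $K=K_0+5M+3$, $J=K\nu^2$ and $\rho_0=(K+3)M$. By Lemma \ref{lem:center}, it suffices to find $j\le J$ with
\begin{equation}\label{eq:goal}
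\gp p{p_j}o^S>\gp pqo^S+K_0.
\end{equation}
We often use the inequality $d(u,w)\ge d(v,w)-\gp uwv$, valid in any metric space.

By (a) and (b), $\gp p{p_0}o^{W_0}\ge9\rho$. Hyperbolicity then gives $\gp pqo^{W_0}\le\rho+M$. If $W_0=S$, this proves \eqref{eq:goal}. Otherwise we note that $d_{W_0}(p,q)\ge8\rho-M$, so (C4) gives
\begin{equation}\label{eq:branch}
\gp pqo^S\le d_S(o,\partial W_0)+M\le d_S(o,p_0)+2M.
\end{equation}
If $W_j=S$ for some $j\ge1$, then (a) and (b) give $\gp p{p_j}o^S\ge d_S(o,p_0)+6\rho$, and \eqref{eq:goal} follows. So we assume that all $W_j$ are proper.

Say that a curve $\gamma$ is \emph{$h$-far in $W$} if it cuts $W$ and $d_W(\gamma,p)\ge h$. Let $2M<h\le\rho$.

\emph{Claim 1. If $\gamma$ is $h$-far in $W_i$, $i<j$, and $\partial W_i$ cuts $W_j$, then $\gamma$ is $h$-far in $W_j$.}

By (C4), $\partial W_i$ is within $M$ of a geodesic from $p_{i-1}$ to $p_i$ in $\mathcal C(W_j)$. Hence
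\[
d_{W_j}(\partial W_i,p)\ge d_{W_j}(p_i,p)-\rho-M\ge d_{W_j}(p_{j-1},p_j)-3\rho-M\ge6\rho.
\]
If $W_i\subset W_j$, then (C4) for the pair $\gamma,p$ gives $d_{W_j}(\gamma,p)\ge6\rho-M$. Otherwise $\partial W_j$ cuts $W_i$, and (C3) gives $d_{W_i}(p,\partial W_j)\le M$. So $d_{W_i}(\gamma,\partial W_j)>M$. By (C3) again, $\gamma$ cuts $W_j$ and $d_{W_j}(\gamma,\partial W_i)\le M$. This proves the claim.

\emph{Claim 2. If $\gamma$ is $h$-far in $W_i$ with $i\le k\nu^2$ and $k<K$, then every curve $\gamma'$ disjoint from $\gamma$ is $(h-M)$-far in some $W_j$ with $j\le(k+1)\nu^2$.}

Start with the family $\{W_i\}$. As long as the family does not fill, take a frontier curve, and add a domain cut by it from the next unused block after the index $k\nu^2$. This is possible by (c). The new domain is cut by the boundary of an earlier member, so $\gamma$ is $h$-far in it by Claim 1. After at most $\nu$ additions the family fills. Then $\gamma'$ cuts one of its members, and (C1) proves the claim.

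Take a geodesic $\gamma_0,\gamma_1,\dots$ in $\mathcal C(S)$ from a curve of $\mu_o$ cutting $W_0$ to a curve of $\mu_p$. By (C2), if a vertex is $h$-far in $W_j$ with $h>2M$, then a later vertex misses $W_j$. Let $\gamma_{e+1}$ be the first vertex missing $W_0$. By (C2), $\gamma_e$ is $\rho$-far in $W_0$. Applying Claim 2 $K$ times, we see that $\gamma_{e+K}$ exists and is $3M$-far in some $W_j$. A later vertex misses $W_j$, so
\[
d_S(o,\partial W_j)\ge e+K-M\ge d_S(o,\partial W_0)+K-2M-2.
\]
Both $d_{W_j}(o,p_j)$ and $d_{W_j}(o,p)$ are at least $8\rho$. Hence (C4) gives $\gp p{p_j}o^S\ge d_S(o,\partial W_j)-2M$. With \eqref{eq:branch}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume that $t$ is large. Choose $C_0$ so that the right side of \eqref{eq:align} is at most $\rho=C_0\log t$ when the length there is at most $t$. Take $C_1$ and $R$ from Lemma \ref{lem:find} with $b=10C_0$. We define stopping times $\tau_0\le\dots\le\tau_J\le\tau_\D$, points $p_j=X_1(\tau_j)$, and domains $W_j$. Curves and domains range over countable sets, so all choices can be made measurably.

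\emph{Round $0$.} Let $\tau_0$ be the first time at which $d_T(X_1,X_2)\ge R$, or $\tau_\D$ if there is none. Put $o=p_{-1}=X_2(\tau_0)$. By Proposition \ref{prop:gap},
\begin{equation}\label{eq:round0}
\E[A_1(\tau_0)+A_2(\tau_0)]\le C(L+R).
\end{equation}
We call round $j$ \emph{successful} if $\tau_j<\tau_\D$, $H_1(\tau_j)\le t$ and $H_2(\tau_0)\le t$. If round $j$ is not successful, we set all later stopping times equal to $\tau_j$. If round $0$ is successful, then $o$ and $p_0$ are $t$-connected through $f_2(0)$ and $f_1(0)$. Lemma \ref{lem:find}(2) then gives $W_0$ with $d_{W_0}(o,p_0)\ge10\rho$.

\emph{Round $j\ge1$.} Suppose round $j-1$ was successful. Consider the domains already chosen in the block containing the index $j$. If this family is nonempty and does not fill, let $\beta$ be a frontier curve for it on the surface $p_{j-1}$. Otherwise let $\beta$ be a curve of $P_{p_{j-1}}$. By Lemma \ref{lem:find}(3) and the Lipschitz property of $\log\ell$,
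\[
\log^+\ell_\beta(p_{j-1})\le C(n_1(\tau_{j-1})+\log t).
\]
Let $\tau_j$ be the first time after $\tau_{j-1}$ at which $\log\ell_\beta(X_1)$ reaches the value $C_1\log^+\ell_\beta(p_{j-1})+R$, or $\tau_\D$ if there is none. If the round is successful, Lemma \ref{lem:find}(1) gives a domain $W_j$ cut by $\beta$ with $d_{W_j}(p_{j-1},p_j)\ge10\rho$.

Apply Dynkin's formula to the function $u_\beta$ of Proposition \ref{prop:length}, conditionally on the past at time $\tau_{j-1}$. Since $-\log\ell_\beta\le C\Lambda$, we get
\[
\E[A_1(\tau_j)-A_1(\tau_{j-1})]\le C\,\E[n_1(\tau_{j-1})+\Lambda(p_{j-1})+R]\le C(\E A_1(\tau_{j-1})+R),
\]
where the last step uses Lemma \ref{lem:clock}. The number $J$ of rounds depends only on $S$. So \eqref{eq:round0} gives $\E A_1(\tau_J)\le C(L+R)$. By Lemma \ref{lem:clock}, outside an event of probability at most $C(L+R)/t$,
\begin{equation}\label{eq:good1}
H_1(\tau_J)\le t\quad\text{and}\quad H_2(\tau_0)\le t.
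\end{equation}

\emph{Backtracking.} For $-1\le i<j\le J$, the process $\ell_{P_{p_j}}(Q(X_1(s),p_i))$, $s\ge\tau_j$, is a positive martingale whose initial value is at most $C$. The same is true of $\ell_{P_o}(Q(X_2(s),p_0))$, $s\ge\tau_0$. By Doob's inequality, outside an event of probability at most $C/t$, none of these processes ever exceeds $t$. Then \eqref{eq:align} gives, for all domains $W$,
\begin{equation}\label{eq:good2}
\gp{p_i}{X_1(s)}{p_j}^W\le\rho\quad(s\ge\tau_j),\qquad\gp{X_2(s)}{p_0}o^W\le\rho\quad(s\ge\tau_0).
\end{equation}

\emph{Conclusion.} Assume \eqref{eq:good1} and \eqref{eq:good2}, and let $s\le\tau_\D$. If $s\le\tau_J$, then
\[
\gp{X_1(s)}{X_2(s)}{x_0}\le d_T(x_0,X_1(s))\le Ct.
\]
If $s>\tau_J$, then all rounds were successful. Each block fills, by the choice of the curves $\beta$ and the definition of $\nu$. So Lemma \ref{lem:comb} applies with $p=X_1(s)$ and $q=X_2(s)$, and
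\[
\gp{X_1(s)}{X_2(s)}{x_0}\le d_T(x_0,o)+\max_{j\le J}d_T(o,p_j)\le Ct.
\]
We have shown that
\[
\PP\bigl\{\sup\nolimits_s\gp{X_1(s)}{X_2(s)}{x_0}>Ct\bigr\}\le C\,\frac{L+(\log t)^\kappa}t.
\]
Rescaling $t$ and applying \eqref{eq:BGS} completes the proof.\qed

\subsection{Stability and uniqueness of holomorphic disks}
\begin{proof}[Proof of Corollary \ref{cor:stab}]
For (1), write $\int N^p\,dm=\int_0^\infty pt^{p-1}m\{N>t\}\,dt$. Use \eqref{eq:main} for $t\ge2+L$ and the trivial bound for smaller $t$. For (2), we may assume $t\ge2$. Then \eqref{eq:main} gives $L\ge\theta t/C-(\log t)^\kappa\ge\theta t/2C-C_\theta$, and $d_T(f_1(0),f_2(0))\le Ce^{-L}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniq}]
Suppose $f_1\ne f_2$. An automorphism of $\D$ is bi-Lipschitz on $\overline\D$, so it maps Stolz regions into Stolz regions of a fixed larger aperture. Hence we may assume $f_1(0)\ne f_2(0)$, and Corollary \ref{cor:stab}(1) shows that (1) fails. Condition (2) implies (1): for $a=3$, it gives $N\ge c\log^+(1/\operatorname{dist}(\cdot,E))-C$.
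\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}
\subsection{}
A Teichm\"uller disk through $x_0$ is a holomorphic isometric copy of $\D$. So it suffices to give examples in $\D$ with $x_0=0$.

Let $w\ge1$ be an integrable function on $\partial\D$. Write $P[\cdot]$ for the Poisson integral, and put $q=P[e^{-w}]$. Take holomorphic functions $h,k$ with $|h|=e^{-q}$ and $|k|=\frac14e^{-P[w]}$, and set
\[
f_1(z)=zh(z),\qquad f_2(z)=zh(z)+k(z).
\]
Jensen's inequality gives $|k|\le q/4\le(1-|f_1|)/2$. Hence $f_2$ maps into $\D$ and $d_T(f_1,f_2)<1$. Since $1-|f_1(z)|\le1-|z|+q(z)$,
\begin{equation}\label{eq:example}
\gp{f_1(z)}{f_2(z)}0\ge\frac12\log\frac1{1-|z|+q(z)}-1.
\end{equation}
By Fatou's theorem, $N\ge w/2-1$ almost everywhere. On the other hand, $f_1(0)=0$ and $|f_2(0)|=\frac14\exp(-\int w\,dm)$.

\subsection{}
Let $E$ be a set of measure $\theta$, and take $w=1+(2t+2)\mathbf 1_E$. Then $m\{N>t\}\ge\theta$, while $d_T(f_1(0),f_2(0))\ge\frac14e^{-3}e^{-2\theta t}$. So the term $L/t$ in \eqref{eq:main} and the exponent in Corollary \ref{cor:stab}(2) can be improved only by constant factors.

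Next take $w\in L^1$ lying in no $L^p$ with $p>1$. Then $f_1\ne f_2$ and $N\notin L^p$ for every $p>1$.

Finally, let $E$ be a closed set with $\log\operatorname{dist}(\cdot,E)\in L^1$, and take $w=1+\log(2/\operatorname{dist}(\cdot,E))$. For $\zeta\in E$ we have
\[
q(r\zeta)\le\bigl(P[\,|\cdot-\zeta|^2](r\zeta)\bigr)^{1/2}=\sqrt{2(1-r)}.
\]
By \eqref{eq:example}, the distinct maps $f_1,f_2$ satisfy the growth condition of Corollary \ref{cor:uniq}(2) with $c=1/4$. Hence the integral condition there cannot be replaced by the same condition for any $p>1$.

\end{document}
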